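# Regularity and Constrained Decoding of Unigram Tokenisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Unigram tokeniser, which splits a string into its most probable sequence of tokens. The other two standard subword tokenisers, BPE and WordPiece, are finite-state. This makes it possible to restrict a language model to the correct tokenisations of the strings that match a pattern. We show that Unigram is not finite-state, already for seven tokens with rational probabilities. Moreover, for a fixed Unigram model and a fixed regular pattern, it is undecidable whether a given sequence of tokens can be completed to the tokenisation of a matching string. Both results hold for every way of breaking ties. On the positive side, integer scores do yield a finite automaton. Its size is exponential in the token length in the worst case, and the completion problem becomes PSPACE-complete.

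## 1 Introduction

Language models read and write *tokens*, which are strings from a finite vocabulary. A string usually has many segmentations into tokens, and a *tokeniser* selects one of them, called *canonical*. Three tokenisers are in wide use. Byte-Pair Encoding (BPE) applies a list of merges, and WordPiece repeatedly takes the longest matching token. The *Unigram* tokeniser [10, 11], used for example by T5 and XLNet, gives each token a probability and selects a segmentation of maximal probability.

In *constrained decoding*, the output of a model must match a pattern, typically a regular expression over characters. Since models are trained on canonical sequences, one would like the output to be canonical as well. The decoder must then know, at each step, whether the tokens generated so far can be completed to the canonical segmentation of a matching string. This is a reachability question in a product automaton, provided that the tokeniser is finite-state [9].

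For BPE, a finite automaton was constructed by Berglund, Martens and van der Merwe [5], and Vieira et al. [17] gave a local test for canonicity. Cognetta and Okazaki [6] constructed transducers for both BPE and WordPiece, and applied them to constrained decoding. Recently, Nidhögg [16] developed decision procedures for every tokeniser whose outputs a finite automaton can verify, with BPE, WordPiece and maximal munch as instances. To the best of our knowledge, neither a construction nor an impossibility result was known for Unigram.

What sets Unigram apart is that it optimises over the entire string: it selects a minimal run of a min-plus weighted automaton. Such a selection need not be finite-state, as Frank and Satta [7] showed in the context of phonology. The usual obstacle is that the *gap* between two competing runs grows without bound. For integer weights, Almagor, Arbel and Sheinvald [3] showed that bounded gaps suffice for a finite automaton to single out one minimal run. In a Unigram model every character is a token, so the gaps are always bounded. One may therefore expect Unigram to be finite-state too.

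In this work, we show that it is not, and that exact canonical decoding for Unigram cannot be carried out by any algorithm. The reason is that logarithms of rational probabilities may be incommensurable. A bounded gap can then take infinitely many values, and we show that these values can store the counters of a two-counter machine. We also determine the price of avoiding this by using integer scores.

Our undecidability proof uses three known devices. Irrational constants were used by Miller [14] to obtain undecidability for timed automata. Representing a counter $n$ by $2^{-n}$ is standard for hybrid automata [8]. Assigning a run of a weighted automaton to each local check of a computation appears in [4]. Two further difficulties arise here. A tokeniser has no states, and it may leave any segmentation for any other at bounded cost. In addition, we cannot test equalities, since their outcome would depend on how ties are broken.

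**Paper Organisation and Contributions.** Section 2 defines tokenisers and the two problems we address. In Section 3 we characterise the groups of costs that guarantee a finite-state tokeniser, and give the seven-token counterexample. Section 4 contains our main result, the undecidability of canonical constrained decoding. In Section 5 we prove lower bounds for integer costs. Section 6 discusses the scope of the results. Three technical proofs are given in the appendix.

## 2 Preliminaries

Logarithms are in base 2. We write $|w|_a$ for the number of occurrences of the letter $a$ in the word $w$. A *factor* of a word is a contiguous subword.

**Dictionaries.** A *dictionary* is a triple $\mathcal D=\langle\Sigma,V,c\rangle$ with the following components:

- $\Sigma$ is a finite alphabet.
- $V\subseteq\Sigma^+$ is a finite set of *tokens* with $\Sigma\subseteq V$. We denote the maximal length of a token by $\ell$.
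- $c:V\to\mathbb R$ assigns a *cost* to each token.

We write token sequences as $s=[v_1]\cdots[v_k]\in V^*$, and set $\mathsf{spell}(s)=v_1\cdots v_k\in\Sigma^*$ and $c(s)=\sum_i c(v_i)$. The sequence $s$ is a *segmentation* of $\mathsf{spell}(s)$. It is *optimal* if no segmentation of the same word is cheaper, and *strictly optimal* if all the others are more expensive.

A *Unigram model* is a dictionary with $c=-\log p$, where $p$ is a positive probability distribution on $V$. It is *rational* if all the probabilities are rational.

**Remark 1 (On costs and probabilities).** Suppose that $2^{c(v)}$ is rational for every $v\in V$. For a large integer $k$, the numbers $p(v)=2^{-c(v)-k|v|}$ sum to less than 1. Give the remaining probability to one fresh letter. This yields a rational Unigram model in which the cost of every segmentation of $w\in\Sigma^*$ has increased by $k|w|$. Words in $\Sigma^*$ thus keep their optimal segmentations, so we may use unnormalised and negative costs in our constructions.

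**Tokenisers.** A *tokeniser* for $\mathcal D$ is any function $T:\Sigma^*\to V^*$ such that $T(w)$ is an optimal segmentation of $w$. Its *canonical language* is $\mathsf{Can}(T)=T(\Sigma^*)$. Regardless of how $T$ breaks ties, strictly optimal sequences are canonical, and canonical sequences are optimal.

The usual dynamic program breaks ties by a fixed preference. Formally, fix a linear order on $V$. For $w\ne\epsilon$, let $\mathsf{last}(w)$ be the greatest token that ends some optimal segmentation of $w$. The *priority tokeniser* is defined by $T(\epsilon)=\epsilon$ and $T(w)=T(w')[v]$, where $v=\mathsf{last}(w)$ and $w=w'v$.

**Regularity.** A tokeniser is *finite-state* if a possibly nondeterministic finite transducer computes it. This holds if and only if $\mathsf{Can}(T)$ is regular. Indeed, the range of a transducer is regular, and the graph of $T$ is $\{(\mathsf{spell}(s),s)\mid s\in\mathsf{Can}(T)\}$.

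**Problem 1 (Regularity).** Is every Unigram model implemented by a finite-state tokeniser?

**Constrained Decoding.** To decide whether a candidate token is allowed, a decoder appends it to the current output and solves the following problem.

**Problem 2 (Completion).** Given $s\in V^*$ and a DFA for a pattern $P\subseteq\Sigma^*$, decide whether $s$ is a prefix of $T(w)$ for some $w\in P$.

## 3 A Characterisation of the Costs that Guarantee Regularity

Call an additive subgroup $G\subseteq\mathbb R$ *commensurable* if the ratio of any two of its nonzero elements is rational.

**Theorem 2.** *Let $G$ be a subgroup of $\mathbb R$. All priority tokenisers with costs in $G$ are finite-state if and only if $G$ is commensurable.*

We treat the two directions separately, and prove a more precise statement for each.

### 3.1 Commensurable Costs ⟹ Regularity

Finitely many commensurable costs can be scaled to integers without changing the optimal segmentations. The following therefore suffices.

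**Theorem 3.** *Let $T$ be a priority tokeniser for a dictionary with integer costs in $[-N,N]$. Then $\mathsf{Can}(T)$ is recognised by a partial DFA with at most*
$$\ell\,|V|\,\big((\ell+1)N+1\big)^{\ell-1}$$
*states. Completion for such tokenisers is in PSPACE, even when the dictionary is part of the input and its costs are given in binary.*

The idea is that the optimal costs of consecutive prefixes differ by a bounded amount. The automaton stores the last $\ell-1$ differences, as in the weighted subset construction [15]. These determine the preferred last token, and hence the entire segmentation when it is read backwards. The same combination of bounded gaps and backward priorities selects a single minimal run in [3]. The proof is in Appendix A.

### 3.2 Incommensurable Costs ⟹ a Non-Regular Tokeniser

Consider the alphabet $\{a,b,\#\}$ and the vocabulary
$$V_7=\{a,\ b,\ \#,\ a\#,\ b\#,\ \#a,\ \#b\}.$$
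Given costs on $V_7$, define
$$\alpha=c(\#a)-c(a\#),\qquad \beta=c(b\#)-c(\#b),\qquad H_\sigma=c(\#)+c(\sigma)-c(\sigma\#)\quad(\sigma\in\{a,b\}).$$

**Theorem 4.** *If $\alpha,\beta>0$, the ratio $\alpha/\beta$ is irrational, and $H_a,H_b\ge\alpha+\beta$, then no tokeniser for this dictionary is finite-state.*

**Example 5.** Take the following Unigram model.

| token | $a$ | $b$ | $\#$ | $a\#$ | $b\#$ | $\#a$ | $\#b$ |
|---|---|---|---|---|---|---|---|
| probability | $2/11$ | $1/11$ | $1/11$ | $2/11$ | $1/11$ | $1/11$ | $3/11$ |

Here $\alpha=1$, $\beta=\log3$ and $H_a=H_b=\log 11$, so Theorem 4 applies and the answer to Problem 1 is negative.

The example is not isolated. The conditions $\alpha,\beta>0$ and $H_a,H_b>\alpha+\beta$ define a nonempty open set of distributions on $V_7$, and $\alpha/\beta$ is irrational for almost all of them.

Intuitively, each $\#$ can be attached to the letter on its left or to the letter on its right. The cost difference between the two choices is a walk with steps $+\alpha$ and $-\beta$, and a verifier must remember its position exactly.

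For $x=x_1\cdots x_n\in\{a,b\}^*$, let $s_x=[\#x_1]\cdots[\#x_n]$ and $h(x)=\alpha|x|_a-\beta|x|_b$.

**Lemma 6.** *The sequence $s_x$ is optimal if and only if $h(x_i\cdots x_j)\le H_{x_j}$ for all $i\le j$. If all these inequalities are strict, then $s_x$ is strictly optimal.*

*Proof.* Split any segmentation of $\mathsf{spell}(s_x)$ at the token boundaries that it shares with $s_x$. Tokens have length at most 2, so each piece is either a token of $s_x$ or has the form
$$[\#][x_i\#]\cdots[x_{j-1}\#][x_j]\qquad(i\le j).$$
The cost of such a piece minus the cost of $[\#x_i]\cdots[\#x_j]$ is $H_{x_j}-h(x_i\cdots x_j)$. These differences add up over the pieces, and each such piece can be substituted into $s_x$ on its own. ∎

*Proof of Theorem 4.* Define a sequence $r_0,r_1,\ldots$ and an infinite word $z=z_1z_2\cdots$ by $r_0=0$ and
$$(z_{n+1},r_{n+1})=\begin{cases}(a,\ r_n+\alpha)&\text{if }r_n<\beta,\\ (b,\ r_n-\beta)&\text{otherwise.}\end{cases}$$
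Then $r_n=h(z_1\cdots z_n)$, and $(r_n)$ is an orbit of the rotation by $\alpha$ modulo $\alpha+\beta$. The rotation is irrational, so the $r_n$ are distinct and every tail of the sequence is dense in $[0,\alpha+\beta)$.

Suppose that a DFA recognises $\mathsf{Can}(T)$. There are $m\neq n$ such that $s_{z_1\cdots z_m}$ and $s_{z_1\cdots z_n}$ lead to the same state. Name them so that $\eta=r_n-r_m>0$. Since $H_a>\alpha$, there is an integer $k\ge1$ with $\xi=H_a-k\alpha\in(0,\alpha]$. By density, there is $j>m$ with $\xi-\eta<r_j<\xi$. Set
$$y=z_{m+1}\cdots z_j\,a^k,\qquad x=z_1\cdots z_m\,y,\qquad x'=z_1\cdots z_n\,y.$$

Every prefix of $x$ has a nonnegative $h$-value. Hence a factor of $x$ that ends within $z_1\cdots z_j$ has value less than $\alpha+\beta$. A factor that ends within the final $a^k$ has value at most $r_j+k\alpha<H_a$. By Lemma 6, $s_x$ is strictly optimal, and thus canonical.

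On the other hand, $x'$ ends in $a$ and $h(x')=\eta+r_j+k\alpha>H_a$. So $s_{x'}$ is not optimal. But $s_x$ and $s_{x'}$ lead to the same state, which is a contradiction. ∎

To finish the proof of Theorem 2, suppose that $G$ is not commensurable, and choose positive $\alpha,\beta\in G$ with an irrational ratio. Apply Theorem 4 to the costs $c(a\#)=c(\#b)=0$, $c(\#a)=\alpha$, $c(b\#)=\beta$ and $c(a)=c(b)=c(\#)=\alpha+\beta$.

## 4 Constrained Decoding and Counter Machines

Theorem 4 leaves open whether a richer model, such as a pushdown automaton, could support canonical decoding. Our main result excludes every algorithm.

**Theorem 7.** *There are a rational Unigram model over 19 letters and a regular language $P$ such that, for every tokeniser $T$ for this model, the set*
$$\{s\in V^*\mid s\text{ is a prefix of }T(w)\text{ for some }w\in P\}$$
*is undecidable.*

The plan is as follows. Each string in $P$ describes a purported computation of a two-counter machine, and has a distinguished segmentation of cost 0. For each local check of the computation there is a competing segmentation, whose cost is the margin by which the check is passed. The distinguished segmentation thus wins only if all checks are passed. We first explain how a dictionary can express such competitors.

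### 4.1 Simulating Weighted Automata by Dictionaries

Our weighted automata have states $1,\ldots,m$, a set of initial states, and a set of final states, each with a real *final weight*. For states $q,q'$ and a letter $\gamma\in\Gamma$, there is at most one transition $q\xrightarrow{\gamma}q'$, and it has a real weight. The weight of a path is the sum of its transition weights. An *accepting run* is a path from an initial state to a final state, and its weight also includes the final weight.

**Definition 8 (Monitor).** A *monitor* is a weighted automaton $\mathcal W$ with the following properties.

- States 1 and 2 are initial, and both have a loop of weight 0 on every letter.
- State 1 is final with weight 0, and no other transitions enter or leave it.

For $x\in\Gamma^*$, let $\mathsf{val}(x)$ be the minimal weight of an accepting run on $x$ that avoids state 1, or $\infty$ if there is none. For $K>0$, the word $x$ is *$K$-tame* if all final weights are at least $-K$ and every path on a factor of $x$ has weight at least $-K$.

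We encode the current state by the position of a token boundary within a string of filler letters. The dictionary $\mathcal D(\mathcal W,K)$ has the alphabet $\Gamma\cup\{\#,\vdash,\dashv\}$ and the following tokens.

| token | present for | cost |
|---|---|---|
| $\vdash\#^{q}$ | each initial state $q$ | $0$ |
| $\#^{m+1-q}\,\gamma\,\#^{q'}$ | each transition $q\xrightarrow{\gamma}q'$ | its weight |
| $\#^{m+1-q}\dashv$ | each final state $q$ | its final weight |
| a single letter | each letter | $4K$ |

For $x=x_1\cdots x_n\in\Gamma^*$, define
$$\mathsf{enc}(x)={\vdash}\,\#^{m+1}x_1\#^{m+1}\cdots x_n\#^{m+1}{\dashv},$$
$$\mathsf{base}(x)=[\vdash\#]\,[\#^mx_1\#]\cdots[\#^mx_n\#]\,[\#^m\dashv].$$
Thus $\mathsf{base}(x)$ is the segmentation of $\mathsf{enc}(x)$ that follows state 1, and its cost is 0.

**Lemma 9.** *Let $T$ be any tokeniser for $\mathcal D(\mathcal W,K)$, and let $x\in\Gamma^*$.*

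1. *If $T(\mathsf{enc}(x))$ begins with $[\vdash\#]$, then $\mathsf{val}(x)\ge0$.*
2. *If $x$ is $K$-tame and $\mathsf{val}(x)>0$, then $T(\mathsf{enc}(x))=\mathsf{base}(x)$.*

The single-letter tokens let a segmentation jump between states. On tame words, such jumps are too expensive. On other words they may pay off, and this is why we need state 2: a segmentation that jumps out of state 1 would have been cheaper had it started in state 2. The proof is in Appendix B.

### 4.2 The Reduction Construction

A *two-counter machine* is a finite control graph whose edges carry operations $\mathsf{inc}_j$, $\mathsf{dec}_j$ and $\mathsf{zero}_j$, for $j\in\{1,2\}$. An increment is always enabled, a decrement is enabled when counter $j$ is positive, and a zero test is enabled when it is zero. By Minsky [13], there is a fixed machine $\mathcal M$ for which it is undecidable, given $n$, whether $\mathcal M$ halts from the counter values $(n,0)$.

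Let $L$ be the regular language of operation sequences that label paths from the initial location of $\mathcal M$ to its halting location. Call a sequence *executable* if each of its operations is enabled when it is run from $(0,0)$. Then $\mathcal M$ halts from $(n,0)$ if and only if $\mathsf{inc}_1^n\,\mathsf{zero}_2\,y$ is executable for some $y\in L$.

We represent a counter value $n$ by the number $4\cdot2^{-n}$, which stays bounded. To avoid equality tests, we do not record this number itself. We record an upper bound on it and an upper bound on its negation.

**Transcripts.** There are four *registers* $\rho=(j,\sigma)$, with $j\in\{1,2\}$ and $\sigma\in\{+1,-1\}$. The alphabet $\Gamma$ has 15 letters: the six operations, an additional operation $\mathsf{init}$, and two *digits* $\uparrow_\rho,\downarrow_\rho$ for each register. A *block* is a word of digits. The value of a block $u$ in register $\rho$ is
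$$\rho(u)=|u|_{\uparrow_\rho}-\theta\,|u|_{\downarrow_\rho},\qquad\text{where }\theta=\log3.$$
A *transcript* is a word
$$x=o_0u_0\,o_1u_1\cdots o_ku_k,$$
where $o_0=\mathsf{init}$, $o_1\cdots o_k\in\mathsf{inc}_1^*\,\mathsf{zero}_2\,L$, and the $u_t$ are blocks. We write $r_t^\rho=\rho(u_t)$, and set $r_{-1}^\rho=0$. The transcripts form a regular language $X$.

**Checks.** Put $\mu_j(\mathsf{inc}_j)=\frac12$ and $\mu_j(\mathsf{dec}_j)=2$, and let $\mu_j(o)=1$ for every other operation. A *check* $\chi$ consists of an operation $o$, a register $\rho$, and integers $e,f,g$. It *applies* at each time $t$ with $o_t=o$, and its *margin* there is $e+f\,r_{t-1}^\rho+g\,r_t^\rho$. We use the following checks, for all $j$ and $\sigma$.

| | operation | register | margin |
|---|---|---|---|
| (C1) | $\mathsf{init}$ | $(j,\sigma)$ | $r_t^\rho-4\sigma$ |
| (C2) | each $o\ne\mathsf{init}$ | $(j,\sigma)$ | $2r_t^\rho-2\mu_j(o)\,r_{t-1}^\rho$ |
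| (C3) | $\mathsf{dec}_j$ | $(j,+1)$ | $3-r_{t-1}^\rho$ |
| (C4) | $\mathsf{zero}_j$ | $(j,-1)$ | $-3-r_{t-1}^\rho$ |

**The Monitor.** The monitor $\mathcal W$ has the states $1$, $2$ and $\mathsf{done}$, and two states $\chi^-,\chi^+$ for each check $\chi=(o,\rho,e,f,g)$. The initial states are $1$, $2$ and all the $\chi^-$. The final states are $1$, $\mathsf{done}$ and all the $\chi^+$, each with final weight 0. The transitions are:

- Loops of weight 0 on every letter at $1$, $2$ and $\mathsf{done}$.
- Transitions $2\to\chi^-$ and $\chi^+\to\mathsf{done}$ of weight 0 on every operation.
- On each digit $d$, a loop of weight $f\rho(d)$ at $\chi^-$ and a loop of weight $g\rho(d)$ at $\chi^+$.
- A transition $\chi^-\to\chi^+$ of weight $e$ on the operation $o$.

Consider an accepting run on a transcript that avoids state 1. It takes exactly one transition $\chi^-\to\chi^+$, say on $o_t$. Neither state has a loop on an operation. So the run reads exactly $u_{t-1}$ in $\chi^-$ (nothing, if $t=0$) and exactly $u_t$ in $\chi^+$. Its weight is therefore the margin of $\chi$ at time $t$. Conversely, each application of a check gives such a run. Hence, for every transcript $x$,
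$$\mathsf{val}(x)\text{ is the least margin of a check that applies in }x.\tag{1}$$

All weights lie in $\mathbb Z+\mathbb Z\log3$. Remark 1 therefore turns $\mathcal D(\mathcal W,64)$ into a rational Unigram model, over $15+3+1=19$ letters. This is the model of Theorem 7, and the pattern is $P=\mathsf{enc}(X)$.

**The Prefix.** Let $\delta_t=(1-2^{-t})/4$, so that $0=\delta_0<\delta_1<\cdots<\frac14$. The next lemma, proved in Appendix C, provides blocks that describe given counter values.

**Lemma 10.** *Given $t,n_1,n_2\in\mathbb N$, one can compute a block $u=\mathsf{block}(t,n_1,n_2)$ such that, for each register $\rho=(j,\sigma)$:*

1. *$\rho(u)=4\cdot2^{-n_j}(\sigma+\eta)$ for some $\eta\in(\delta_t,\delta_{t+1})$.*
2. *Every prefix $u'$ of $u$ satisfies $|\rho(u')|\le5$.*

Given $n$, compute
$$x^{(n)}=\mathsf{init}\,u_0\ \mathsf{inc}_1\,u_1\cdots\mathsf{inc}_1\,u_n\ \mathsf{zero}_2,\qquad u_t=\mathsf{block}(t,t,0).$$
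Let $s^{(n)}$ be $\mathsf{base}(x^{(n)})$ without its last token. Fix any tokeniser $T$. We show that $s^{(n)}$ is a prefix of $T(w)$ for some $w\in P$ if and only if $\mathcal M$ halts from $(n,0)$.

### 4.3 The Prefix Can Be Completed ⟹ $\mathcal M$ Halts

Suppose that $s^{(n)}$ is a prefix of $T(\mathsf{enc}(x))$ for a transcript $x$. Then $x$ begins with $x^{(n)}$, so $o_1\cdots o_k=\mathsf{inc}_1^n\,\mathsf{zero}_2\,y$ for some $y\in L$. By Lemma 9(1) and (1), all margins in $x$ are nonnegative.

We prove by induction on $t$ that $o_1\cdots o_t$ is executable, and that the resulting counter values $n_{t,1},n_{t,2}$ satisfy
$$r_t^{(j,\sigma)}\ge4\sigma\cdot2^{-n_{t,j}}\qquad\text{for all }j,\sigma.\tag{2}$$

For $t=0$ this is (C1). Assume that it holds for $t-1$. We first verify that $o_t$ is enabled.

- If $o_t=\mathsf{dec}_j$ and $n_{t-1,j}=0$, then (2) gives $r_{t-1}^{(j,+1)}\ge4$. This contradicts (C3).
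- If $o_t=\mathsf{zero}_j$ and $n_{t-1,j}\ge1$, then (2) gives $r_{t-1}^{(j,-1)}\ge-2$. This contradicts (C4).

Thus $o_t$ is enabled, and $2^{-n_{t,j}}=\mu_j(o_t)\,2^{-n_{t-1,j}}$ for both counters. By (C2),
$$r_t^{(j,\sigma)}\ \ge\ \mu_j(o_t)\,r_{t-1}^{(j,\sigma)}\ \ge\ 4\sigma\cdot2^{-n_{t,j}},$$
which completes the induction. The whole sequence is executable, so $\mathcal M$ halts from $(n,0)$.

### 4.4 $\mathcal M$ Halts ⟹ the Prefix Can Be Completed

Let $o_1\cdots o_k=\mathsf{inc}_1^n\,\mathsf{zero}_2\,y$ be executable, with $y\in L$, and let $n_{t,j}$ be the counter values along it. Form a transcript $x$ using the blocks $u_t=\mathsf{block}(t,n_{t,1},n_{t,2})$. It begins with $x^{(n)}$.

Fix a register $\rho=(j,\sigma)$ and write $r_t^\rho=4\cdot2^{-n_{t,j}}(\sigma+\eta_t)$. By Lemma 10, we have $0<\eta_0<\eta_1<\cdots<\frac14$. Every margin is then positive:

- The margin of (C1) is $4\eta_0$.
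- The margin of (C2) is $8\cdot2^{-n_{t,j}}(\eta_t-\eta_{t-1})$.
- When (C3) applies, $n_{t-1,j}\ge1$, so $r_{t-1}^\rho<2\cdot\frac54<3$.
- When (C4) applies, $n_{t-1,j}=0$, so $r_{t-1}^\rho=4(-1+\eta_{t-1})<-3$.

By (1), we get $\mathsf{val}(x)>0$.

It remains to verify that $x$ is 64-tame. A path in $\mathcal W$ visits the states of at most one check, and the loops at each of these two states read a factor of a single block. By Lemma 10(2), such a factor has value in $[-10,10]$. Since $|e|\le4$, $|f|\le4$ and $|g|\le2$, the path has weight at least $-(4+40+20)=-64$.

Lemma 9(2) now gives $T(\mathsf{enc}(x))=\mathsf{base}(x)$, which begins with $s^{(n)}$. Theorem 7 follows. ∎

**Corollary 11.** *For the model of Theorem 7, no tokeniser has a context-free canonical language, or even an indexed one.*

*Proof.* The sequence $s$ can be completed if and only if $\mathsf{Can}(T)$ intersects the regular language $sV^*\cap\mathsf{spell}^{-1}(P)$. Indexed languages include the context-free languages, are effectively closed under intersection with regular languages, and have a decidable emptiness problem [1]. A fixed grammar for $\mathsf{Can}(T)$ would therefore decide the set in Theorem 7. ∎

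## 5 Lower Bounds for Integer Costs

Rounding the costs to integers restores regularity, by Theorem 3. We now show that the exponential dependence on $\ell$ in that theorem is necessary, and that its complexity bound is tight. Both proofs are applications of Lemma 9.

**Theorem 12.** *For all $n,k\ge1$ there is a dictionary with $O(k^2)$ tokens, maximal token length $\ell=k+4$, and integer costs bounded in absolute value by $N=8n$, with the following property. For every tokeniser $T$, every NFA for $\mathsf{Can}(T)$ has at least $(N/8)^{\ell-4}$ states.*

*Proof.* Let $\Gamma=\{\gamma_1,\ldots,\gamma_k\}$. Take a monitor $\mathcal W$ in which state 2 is not final and has only its loops. For each $i\le k$, add a state $i+2$ that is initial, and is final with weight $2n-1$. It has a loop of weight $-2$ on $\gamma_i$, and loops of weight 0 on the other letters. Then
$$\mathsf{val}(x)=2n-1-2\max_i|x|_{\gamma_i}.$$
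The dictionary $\mathcal D(\mathcal W,2n)$ has the stated parameters. If every letter occurs fewer than $n$ times in $x$, then $x$ is $2n$-tame and $\mathsf{val}(x)>0$. Otherwise $\mathsf{val}(x)<0$. By Lemma 9, $\mathsf{base}(x)$ is canonical exactly in the first case.

For $\mathbf e\in\{0,\ldots,n-1\}^k$, put
$$x_{\mathbf e}=\gamma_1^{e_1}\cdots\gamma_k^{e_k},\qquad y_{\mathbf e}=\gamma_1^{n-1-e_1}\cdots\gamma_k^{n-1-e_k}.$$
Then $\mathsf{base}(x_{\mathbf e}y_{\mathbf f})$ is canonical if and only if $\mathbf e\le\mathbf f$ coordinatewise. In a given NFA, fix an accepting run on each $\mathsf{base}(x_{\mathbf e}y_{\mathbf e})$. Let $q_{\mathbf e}$ be its state after the initial token and the tokens of $x_{\mathbf e}$. If $q_{\mathbf e}=q_{\mathbf f}$, exchanging the suffixes of the two runs gives $\mathbf e\le\mathbf f$ and $\mathbf f\le\mathbf e$. So these $n^k$ states are distinct. ∎

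**Theorem 13.** *Completion for priority tokenisers with integer costs, with the dictionary as part of the input, is PSPACE-complete. It is hard already when all costs lie in $\{-1,0,4\}$ and $s$ is a single token.*

*Proof.* Membership is part of Theorem 3. For hardness, we use that it is PSPACE-complete to decide whether a given NFA rejects some word [12].

Given an NFA over $\Gamma$, form a monitor $\mathcal W$ from states 1 and 2 and a disjoint copy of the NFA. State 2 is not final and has only its loops. The copy has transition weights 0 and final weights $-1$. Every word is 1-tame, and $\mathsf{val}(x)$ is $-1$ if the NFA accepts $x$, and $\infty$ otherwise.

Take the dictionary $\mathcal D(\mathcal W,1)$ and the pattern $\mathsf{enc}(\Gamma^*)$, both of polynomial size. By Lemma 9, the token $[\vdash\#]$ can be completed if and only if the NFA rejects some word. ∎

## 6 Discussion and Future Research

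Our results separate Unigram from BPE and WordPiece. With exact rational probabilities it is not finite-state, and canonical constrained decoding is undecidable. With integer scores it is finite-state, but the automaton may need exponentially many states.

Implementations store scores as floating-point numbers. These are commensurable, so Theorem 3 applies as long as sums are computed exactly. We do not model the rounding of intermediate sums. Note that no choice of integer scores and priorities reproduces a tokeniser for Example 5 on all inputs. Note also that our lower bounds concern the worst case, and we make no claim about the automata of particular trained vocabularies.

Theorem 2 classifies groups of costs rather than individual models. It remains open whether one can decide if a given rational Unigram model has a finite-state tokeniser. It is also open whether one can decide if two such models have the same optimal segmentations. For BPE, the corresponding equivalence problem is decidable [5].

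## A Proof of Theorem 3

Let $d(w)$ be the cost of an optimal segmentation of $w$, and let $w^{-i}$ denote $w$ without its last $i$ letters.

**The gaps are bounded.** For every word $w$ and letter $a$,
$$-\ell N\le d(wa)-d(w)\le N.\tag{3}$$
The upper bound holds because $a$ is a token. For the lower bound, let $v'a$ be the last token of an optimal segmentation of $wa$, and replace it by the single letters of $v'$. This gives a segmentation of $w$ of cost at most $d(wa)+N+(\ell-1)N$.

**The states.** As in [2], let $u(w)$ be the longest suffix of $w$ that is a proper prefix of a token. Define
$$\mathsf{state}(w)=\Big(u(w),\ \big(d(w^{-i})-d(w)\big)_{0\le i\le|u(w)|}\Big).$$
There are at most $\ell|V|$ possibilities for $u(w)$. The vector begins with 0, and is determined by at most $\ell-1$ consecutive differences. By (3), each difference takes at most $(\ell+1)N+1$ values. This gives the stated bound on the number of states.

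**The transitions.** We claim that $\mathsf{state}(w)$ and a letter $a$ determine both $\mathsf{last}(wa)$ and $\mathsf{state}(wa)$. If a suffix $v'a$ of $wa$ is a prefix of a token, possibly the whole token, then $v'$ is a suffix of $u(w)$. Hence
$$d(wa)-d(w)=\min\big\{d(w^{-|v'|})-d(w)+c(v'a)\ \big|\ v'\text{ is a suffix of }u(w),\ v'a\in V\big\},$$
and the right-hand side depends only on $\mathsf{state}(w)$ and $a$. The minimising tokens are exactly those that end an optimal segmentation of $wa$, so they determine $\mathsf{last}(wa)$. Moreover, $u(wa)$ is the longest suffix of $u(w)a$ that is a proper prefix of a token. For $1\le i\le|u(wa)|$, the $i$-th entry of the new vector is the $(i-1)$-th entry of the old one minus $d(wa)-d(w)$. This proves the claim.

**The automaton.** By the definition of the priority tokeniser, $[v_1]\cdots[v_k]$ is canonical if and only if $v_i=\mathsf{last}(v_1\cdots v_i)$ for every $i$. The DFA starts in $\mathsf{state}(\epsilon)$. On a token $v$ it updates its state letter by letter, and the transition is defined only if the last update reports $v$ as the preferred last token. All states are accepting. This DFA recognises $\mathsf{Can}(T)$.

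Finally, a state has polynomially many bits, and a transition can be computed in polynomial time. To decide Completion, read $s$ and then guess further tokens one at a time. Run our DFA on the tokens and the DFA for $P$ on their letters, and accept when both accept. This takes nondeterministic polynomial space, so the problem is in PSPACE by Savitch's theorem. ∎

## B Proof of Lemma 9

Call a token *long* if it is not a single letter. Every long token contains exactly one letter other than $\#$.

Consider two adjacent long tokens in a segmentation of $\mathsf{enc}(x)$. The first ends with $\#^q$ after its non-filler letter, and the second begins with $\#^{m+1-q'}$ before its non-filler letter. Together these form one filler $\#^{m+1}$, so $q=q'$. It follows that a maximal stretch of long tokens describes a path of $\mathcal W$ on a factor of $x$. The cost of the stretch is the weight of the path, plus a final weight if the stretch contains $\dashv$.

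In particular, the segmentations of $\mathsf{enc}(x)$ that use only long tokens correspond to the accepting runs on $x$, with cost equal to weight. The only such run that visits state 1 corresponds to $\mathsf{base}(x)$.

**Item 1.** Suppose that $s=T(\mathsf{enc}(x))$ begins with $[\vdash\#]$. We claim that $s=\mathsf{base}(x)$. Otherwise, their longest common prefix is
$$s_0=[\vdash\#][\#^mx_1\#]\cdots[\#^mx_i\#]$$
for some $0\le i\le|x|$. If the next token of $s$ were long, it would describe a transition out of state 1 or acceptance in state 1. It would then also be the next token of $\mathsf{base}(x)$. So the next token of $s$ is the single letter $\#$, and $s$ begins with $s_0[\#]$, which costs $4K>0$. The same string is spelled by
$$[\vdash\#^2][\#^{m-1}x_1\#^2]\cdots[\#^{m-1}x_i\#^2],$$
which follows state 2 and costs 0. This contradicts the optimality of $s$.

Thus $\mathsf{base}(x)$ is optimal. Its cost is 0, so every accepting run on $x$ has nonnegative weight, and $\mathsf{val}(x)\ge0$.

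**Item 2.** Let $s\ne\mathsf{base}(x)$ be a segmentation of $\mathsf{enc}(x)$ with $j$ single-letter tokens. If $j=0$, then $c(s)\ge\mathsf{val}(x)>0$. If $j\ge1$, then $s$ has at most $j+1$ maximal stretches of long tokens, and incurs at most one final weight. By tameness,
$$c(s)\ge4Kj-(j+1)K-K=(3j-2)K>0.$$
Hence $\mathsf{base}(x)$ is strictly optimal, and every tokeniser selects it. ∎

## C Proof of Lemma 10

Fix a register $\rho=(j,\sigma)$. Item 1 asks for a value in a nonempty open interval $J\subseteq(-5,5)$ with rational endpoints.

Since $\theta$ is irrational, the set $\{i-i'\theta\mid i,i'\in\mathbb N\}$ is dense in $\mathbb R$. Comparing $i-i'\theta$ with a rational number amounts to comparing a power of 2 with a power of 3. We can therefore find $i,i'$ with $i-i'\theta\in J$ by exhaustive search.

Arrange $i$ digits $\uparrow_\rho$ and $i'$ digits $\downarrow_\rho$ as follows. While both kinds remain, write $\uparrow_\rho$ if the current value is at most 0, and $\downarrow_\rho$ otherwise. During this phase the value stays in $(-\theta,1]$. Then write the remaining digits, which move the value monotonically to $i-i'\theta\in J$. All prefixes of the resulting word have values in $[-5,5]$.

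The digits of one register do not affect the others, so the concatenation of the four resulting words is the required block. ∎
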